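\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the regularity of the solution and the free boundary in the fractional obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Caffarelli, Salsa and Silvestre that solutions of the obstacle problem for $(-\Delta)^s$ are $C^{1,s}$ and that the free boundary is $C^{1,\alpha}$ near regular points. The sharp estimate follows directly from semiconvexity, with no preliminary $C^{1,\alpha}$ estimate, frequency formula or blowup. For the free boundary, we replace the classification of blowups by the existence of one monotone direction.
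\end{abstract}

\section{Introduction}

The obstacle problem for the fractional Laplacian describes the optimal stopping of a stable jump process, and it contains the Signorini problem as a special case. Given $s\in(0,1)$ and an obstacle $\varphi:\R^n\to\R$, it asks for a bounded continuous function $u$ such that
\begin{equation}\label{eq:global}
u\ge\varphi,\qquad (-\Delta)^su\ge0\ \text{ in }\R^n,\qquad (-\Delta)^su=0\ \text{ in }\{u>\varphi\}.
\end{equation}
Caffarelli, Salsa and Silvestre \cite{CSS} proved that if $\varphi\in C^{2,1}$, then $u\in C^{1,s}$, and the free boundary is a $C^{1,\alpha}$ surface near each point where the frequency is below the quadratic one. We give a simpler proof of both statements, for all $n$ and $s$, including their local versions.

We know of three earlier approaches. The one in \cite{CSS} starts from the almost optimal estimates of Silvestre \cite{S}, proves a truncated Almgren formula, and classifies homogeneous solutions. Epiperimetric inequalities can replace parts of it \cite{GPPS,Car}, but they too rest on a $C^{1,\alpha}$ estimate and on monotonicity formulas. The second approach, due to Athanasopoulos and Caffarelli \cite{AC} for $s=1/2$ and to Caffarelli and Figalli \cite{CF} for all $s$, concerns the solution only. One first shows that $(-\Delta)^su$ is H\"older continuous, and then raises the exponent with a monotonicity formula. The third \cite{CRS,FRS} applies to general kernels. It classifies convex blowups, and reaches the sharp estimate through the boundary Harnack principle and boundary regularity in $C^{1,\alpha}$ domains.

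Like \cite{CSS}, we work with the extension of \cite{CS}. We write $X=(x,y)\in\R^n\times\R$, identify $x$ with $(x,0)$, and set
\[
a=1-2s,\qquad \sigma=1-s=\frac{1+a}2,\qquad \LL_bq=|y|^{-b}\dv(|y|^b\nabla q)=\Delta q+\frac by\,q_y .
\]
Balls and spheres in $\R^{n+1}$ are denoted by $B_r$ and $S_r$, balls in $\R^n$ by $B_r^*$, and $Q_r(x_0)=B_r^*(x_0)\times(-r,r)$. By a \emph{solution} in a ball or cylinder we mean a bounded continuous function $u$, even in $y$, such that in the weak sense
\begin{equation}\label{eq:local}
u(x,0)\ge\varphi(x),\qquad \LL_au\le0,\qquad \LL_au=0\ \text{ outside }\Lambda=\{(x,0):u(x,0)=\varphi(x)\}.
\end{equation}
The free boundary $\Gamma$ is the relative boundary of the contact set $\Lambda$ in $\{y=0\}$. Throughout,
\[
v(x,y)=u(x,y)-\varphi(x).
\]

We prove that $u(\cdot,y)\in C^{1,s}$, uniformly in $y$, whenever $\varphi\in C^{1,1}$ (Theorem \ref{thm:optimal} and Corollary \ref{cor:global}). If in addition $\Delta\varphi$ is Lipschitz, then $\Gamma$ is $C^{1,\alpha}$ near each of its points at which $v$ fails to vanish to some order $\kappa<2$ (Theorem \ref{thm:fb}). This covers the points considered in \cite[Theorem 7.7]{CSS} (Corollary \ref{cor:frequency}). The frequency formula and the description of the blowup profiles, which are the tools of \cite{CSS}, are neither used nor reproved. The weaker hypothesis on $\varphi$ in the first result is not new; see \cite{CDS}.

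The proof of the optimal regularity is closest to \cite{AC,CF}, from which we take two ideas. Semiconvexity forces the flux $-y^au_y$ to be small on half of each sphere of $\{y=0\}$, and the first eigenvalue of the slit sphere corresponds to the exponent $\sigma$. Our contribution is a way of closing the argument at once. We center it at a point \emph{outside} the contact set. There the best constant $M$ in the desired bound $M|X|^\sigma$ for the flux is trivially finite. Keeping track of $M$ in the two steps above gives $M\le CM^\gamma$ with $\gamma<1$. Hence $M$ is bounded independently of the center, which can then be moved to the free boundary.

For the free boundary we take a convex blowup of subquadratic growth, as in \cite{RS,CRS}. Those papers show that its trace depends on one variable. We only need that it increases in one direction, and this follows from one application of the maximum principle. The rest is the known route through a cone of monotone directions and a boundary Harnack argument \cite{C,ACS,CSS,DS}, which we prove in full.

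\section{Preliminaries}

Constants denoted by $C$ and $c$ depend only on $n$ and $s$, unless we say otherwise. For $|b|<1$, the inequality $\LL_bq\ge f$ in an open set $D$ means that $q\in H^1_{\rm loc}(D,|y|^b)$ and
\[
-\int\nabla q\cdot\nabla\psi\,|y|^b\ge\int f\psi\,|y|^b\qquad\text{for all }0\le\psi\in C_c^\infty(D).
\]
Since $|y|^b$ is an $A_2$ weight, smooth functions are dense in the weighted Sobolev space \cite{K}, and compactly supported test functions from that space are allowed. We use the following standard facts.

\begin{itemize}
\item \emph{Maximum principle.} If $D$ is bounded, $q\in C(\overline D)$, $\LL_bq\ge0$ in $D$ and $q\le0$ on $\partial D$, then $q\le0$. (Test with $(q-\eps)^+$.)
\item \emph{Stability.} A locally uniform limit of continuous supersolutions is a supersolution, by Caccioppoli's inequality.
\item \emph{Interior estimates.} In a ball $B_\rho(X)$ with $\rho\le|y|/2$, the rescaled operator has uniformly smooth coefficients, so the classical theory \cite{GT} applies. If $\LL_bq=0$ there, then $\rho|\nabla q(X)|+\rho^2|D^2q(X)|\le C\sup|q|$. If $q\ge0$ there, then Harnack's inequality holds:
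\[
\sup_{B_{\rho/2}(X)}q\le C\Big(\inf_{B_{\rho/2}(X)}q+\rho^2\norm{\LL_bq}_{L^\infty(B_\rho(X))}\Big).
\]
\end{itemize}

If $\LL_aq=0$ for $y>0$, then differentiation gives the conjugate equation of \cite{CS}:
\begin{equation}\label{eq:conjugate}
\partial_y(-y^aq_y)=y^a\Delta_xq,\qquad \LL_{-a}(y^aq_y)=0 .
\end{equation}
The functions $y^{1+a}$ and $y^{1+a}|X|^{-n-1-a}$ are also annihilated by $\LL_{-a}$ for $y>0$.

Subtracting the same affine function of $x$ from $u$ and $\varphi$ changes neither $v$ nor \eqref{eq:local}. When we work at scale $r$ we may therefore assume that $|u-v|\le Cr^2\norm{D^2\varphi}_{L^\infty}$, and we do so without comment.

In the next two lemmas $\Lambda$ is any relatively closed subset of $\{y=0\}$. The first is an elementary case of a principle of Domar \cite{D}.

\begin{lemma}\label{lem:upper}
Let $k>0$ and let $q$ be bounded and continuous in $Q_1$. Suppose that $\LL_aq\ge0$ in $Q_1\setminus\Lambda$, that $q\le1$ on $\Lambda$, and that $q\le|y|^{-k}$. Then $q\le C(n,s,k)$ in $Q_{1/2}$.
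\end{lemma}

\begin{proof}
Let $T=\sup_{Q_1}(1-|x|)^kq^+$ and $\eps\in(0,1)$. Fix $x_0\in B_1^*$ and put $\rho=(1-|x_0|)/2$. In $D=\{|x-x_0|<\rho,\ |y|<\eps\rho\}$ we have $q\le T\rho^{-k}$. The function
\[
P=(\eps\rho)^{-k}+T\rho^{-k-2}\Big(|x-x_0|^2+\frac n{1+a}(\eps^2\rho^2-y^2)\Big)
\]
satisfies $\LL_aP=0$, and $P\ge q$ on $\partial D$ and on $\Lambda\cap D$. Hence
\[
q(x_0,y)\le\rho^{-k}\Big(\eps^{-k}+\frac{n\eps^2}{1+a}T\Big)
\]
for $|y|<\eps\rho$. For $|y|\ge\eps\rho$ this holds by hypothesis. Thus $T\le2^k(\eps^{-k}+\frac{n\eps^2}{1+a}T)$, and a small $\eps$ bounds $T$.
\end{proof}

The second uses the barrier argument of \cite{C}. It merges Lemmas 7.2 and 7.3 of \cite{CSS}. We fix $\delta\in(0,1)$ by $\delta^{2s}+\frac{n+1}{1+a}\delta^2=\frac18$.

\begin{lemma}\label{lem:lower}
Let $p$ be continuous in $Q_1$, with $\LL_ap\le1$ in $Q_1\setminus\Lambda$ and $p=0$ on $\Lambda$. If $p\ge-1/8$ in $Q_1$ and $p\ge1$ where $|y|\ge\delta$, then $p\ge|y|^{2s}$ in $Q_{1/2}$.
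\end{lemma}

\begin{proof}
Fix $x_0\in B^*_{1/2}$. In $\{|x-x_0|<1/2,\ |y|<\delta\}$, the function
\[
P=|y|^{2s}+\frac{n+1}{1+a}y^2-|x-x_0|^2
\]
satisfies $\LL_aP\ge2$, because $|y|^a\partial_y|y|^{2s}=2s\,\mathrm{sign}\,y$ is nondecreasing. Moreover $P\le1/8$ everywhere, $P\le-1/8$ on the lateral boundary, and $P\le0$ on $\Lambda$. So $p\ge P$, and $p(x_0,y)\ge|y|^{2s}$ for $|y|<\delta$. For $|y|\ge\delta$ there is nothing to prove.
\end{proof}

The last lemma contains the eigenvalue inequality used in \cite{AC,CF}. The half sphere in it may change arbitrarily with the radius. We write $z_\nu$ for the radial derivative.

\begin{lemma}\label{lem:sphere}
Let $z\in H^1(B_1,|y|^{-a})$ be bounded and vanish near the origin. Suppose that for each $r\in(0,1)$ there is a unit vector $e_r\in\R^n$ such that $z$ vanishes in a neighborhood of $\{(x,0):|x|=r,\ x\cdot e_r\ge0\}$. Then
\[
\int_{B_r}|\nabla z|^2|y|^{-a}\ge\frac\sigma r\int_{S_r}z^2|y|^{-a}\qquad\text{for }0<r<1 .
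\]
\end{lemma}

\begin{proof}
For a unit vector $e$, let $\rho=\sqrt{(x\cdot e)^2+y^2}$ and $q=\rho-x\cdot e$. Outside the slit $\{y=0,\ x\cdot e\ge0\}$, the function $q$ is smooth and positive, with $|\nabla q|^2=2q/\rho$ and $\LL_{-a}q=2(1-\sigma)/\rho$. So $\Psi=q^\sigma$ solves $\LL_{-a}\Psi=0$ there. By homogeneity, on the slit sphere of radius $t$,
\[
-\dv_{S_t}(|y|^{-a}\nabla_{S_t}\Psi)=\lambda t^{-2}|y|^{-a}\Psi,\qquad\lambda=\sigma(\sigma+n-a-1).
\]
We take $e=e_t$ and test with $z^2/\Psi$. For almost every $t$ this gives
\[
\frac\lambda{t^2}\int_{S_t}z^2|y|^{-a}=\int_{S_t}\nabla_{S_t}\Psi\cdot\nabla_{S_t}\Big(\frac{z^2}\Psi\Big)|y|^{-a}\le\int_{S_t}|\nabla_{S_t}z|^2|y|^{-a}.
\]
Adding $z_\nu^2\ge2\sigma zz_\nu/t-\sigma^2z^2/t^2$ and integrating in $t$, we get
\begin{align*}
\int_{B_r}|\nabla z|^2|y|^{-a}&\ge\sigma\int_{B_r}\Big(\frac{2zz_\nu}{|X|}+(n-a-1)\frac{z^2}{|X|^2}\Big)|y|^{-a}\\
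&=\sigma\int_{B_r}\dv\Big(z^2|y|^{-a}\frac X{|X|^2}\Big)=\frac\sigma r\int_{S_r}z^2|y|^{-a}.\qedhere
\end{align*}
\end{proof}

\section{Local semiconvexity estimates}

Local semiconvexity is usually proved by Bernstein's technique \cite{AC}. We deduce it from Lemma \ref{lem:upper} and the familiar fact that second differences of $u$ are supersolutions outside $\Lambda$. Bounds on $D_x^2u$ are understood as bounds on second differences.

\begin{lemma}\label{lem:semiconvex}
Let $u$ be a solution in $Q_r$, and let $E=r^{-2}\sup_{Q_r}|v|+\norm{D^2\varphi}_{L^\infty(B_r^*)}$. The following estimates hold in $Q_{r/4}$.
\begin{itemize}
\item[(a)] $D_x^2u\ge-CE$, and $u_y\le CEy$ for $y>0$.
\item[(b)] If $Q_r\cap\Gamma=\emptyset$, then $|D_x^2u|\le CE$.
\item[(c)] If $Q_r\cap\Lambda=\emptyset$, then $|u_y|\le CE|y|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $r=E=1$ and $|u|\le C$. For $h\in\R^n$ with $0<|h|<1/4$, consider in $Q_{1/2}$
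\[
q(X)=\frac{2u(X)-u(X+h)-u(X-h)}{|h|^2}.
\]
By \eqref{eq:local}, $\LL_aq\ge0$ outside $\Lambda$. On $\Lambda$, $q$ is at most the same quotient for $\varphi$, so $q\le1$. Interior estimates give $|q|\le Cy^{-2}$. By Lemma \ref{lem:upper}, $q\le C$ in $Q_{1/4}$, that is, $D_x^2u\ge-C$. In case (b), $\Lambda$ is empty or all of $B_1^*$, and the same argument applies to $-q$.

By \eqref{eq:conjugate} and semiconvexity, $w=Ky^{1+a}-y^au_y$ is nondecreasing in $y\in(0,1/4)$ for some $K=K(n,s)$. We test $\LL_au\le0$ with $\psi(x)(1-|y|/t)^+$, where $0\le\psi\in C_c^\infty(B^*_{1/4})$. The term with $\nabla_xu$ tends to zero with $t$, so
\[
\liminf_{t\to0}\frac1t\int_0^t\!\!\int w\psi\,dx\,dy\ge0 .
\]
By monotonicity, $\int w(x,y)\psi(x)\,dx\ge0$ for each $y\in(0,1/4)$. Hence $w\ge0$, which completes (a). In case (c), $-u$ is also a supersolution, and it is semiconvex by (b). The same reasoning gives $-u_y\le Cy$.
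\end{proof}

\section{Optimal regularity}

We first consider a solution in $Q_{12}$ with $\sup|v|+\norm{D^2\varphi}_{L^\infty}\le1$. For a large $K=K(n,s)$, let
\[
U=v-\frac K2y^2,\qquad w=-y^aU_y=Ky^{1+a}-y^au_y\quad(y>0).
\]
By Lemma \ref{lem:semiconvex}(a) and \eqref{eq:conjugate}, in $Q_3\cap\{y>0\}$ we have
\begin{equation}\label{eq:w}
D_x^2U\ge-C,\qquad \LL_{-a}w=0,\qquad w_y\ge0,\qquad 0\le w\le C .
\end{equation}
The upper bound follows from $w_y\ge0$ and the interior estimate at height $3$. We set $w(x,0)=\lim_{y\downarrow0}w(x,y)$ and reflect evenly. Since the limit is monotone, $w$ is upper semicontinuous in $Q_3$. Also,
\begin{equation}\label{eq:integral}
U(x,y)=v(x,0)-\int_0^yt^{2s-1}w(x,t)\,dt\qquad(y>0).
\end{equation}

The function $w$ is a subsolution across $\{y=0\}$. Indeed, for $\psi\ge0$ with compact support in $Q_3$,
\[
\int_{\{y>\eps\}}\nabla w\cdot\nabla\psi\,y^{-a}=-\int_{\{y=\eps\}}w_y\psi\,y^{-a}\le0 .
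\]
Taking $\psi=\chi^2w$ with a cutoff $\chi$ shows that $w\in H^1_{\rm loc}(Q_3,|y|^{-a})$. Letting $\eps\to0$ for general $\psi$ then gives $\LL_{-a}w\ge0$ in $Q_3$.

The following estimate is the main step of the paper.

\begin{prop}\label{prop:flux}
If $x_0\in B_1^*$ lies in the closure of $\{v(\cdot,0)>0\}$, then $w(X)\le C|X-x_0|^\sigma$ in $Q_3$.
\end{prop}

\begin{proof}
Since $C$ is to be independent of $x_0$, we may assume $v(x_0,0)>0$. We translate $x_0$ to the origin, so the properties above hold in $Q_2$. By Lemma \ref{lem:semiconvex}(c), $w=O(|y|^{2\sigma})$ near every point of $\{y=0\}\setminus\Lambda$, with a constant depending on the point. In particular $w=0$ at these points, and
\[
M=1+\sup_{0<|X|<1}\frac{w(X)}{|X|^\sigma}<\infty .
\]
We have to show that $M\le C$. Let
\[
\theta=\frac{2s}{1+s}<1,\qquad\beta=\frac{2\sigma}{1+s}\in(\sigma,2\sigma).
\]

\emph{Step 1: $w$ is small on half spheres.} Given $r\in(0,1)$, define $y\in(0,r)$ by $My^{1+s}=r^2$. By \eqref{eq:integral} and the definition of $M$,
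\[
U(0,y)\ge-My^{1+s}=-r^2 .
\]
Choose a unit vector $e_r$ with $\nabla_xU(0,y)=|\nabla_xU(0,y)|\,e_r$. If $|x|=r$ and $x\cdot e_r\ge0$, semiconvexity gives $U(x,y)\ge-Cr^2$. If moreover $x\in\Lambda$, then \eqref{eq:integral} and $w_y\ge0$ give $U(x,y)\le-w(x,0)y^{2s}/(2s)$. Therefore
\[
w(x,0)\le Cr^2y^{-2s}=CM^\theta r^\beta .
\]
For $x\notin\Lambda$ we have $w(x,0)=0$. So, with $A=C_1M^\theta$ and $C_1=C_1(n,s)\ge1$ large,
\begin{equation}\label{eq:half}
w(x,0)<A|x|^\beta\qquad\text{whenever }|x|=r,\ x\cdot e_r\ge0 .
\end{equation}

\emph{Step 2: spherical means.} Let $z=(w-A|X|^\beta)^+$. It vanishes near the origin because $\beta<2\sigma$. It vanishes near each half sphere in \eqref{eq:half} by upper semicontinuity. Thus Lemma \ref{lem:sphere} applies. Away from the origin,
\[
\LL_{-a}(w-A|X|^\beta)\ge-CA|X|^{\beta-2}.
\]
We test this with $z$ times radial cutoffs converging to the indicator of $B_r$, and use $z\le M|X|^\sigma$. For almost every $r\in(0,1)$,
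\begin{align*}
\int_{S_r}zz_\nu|y|^{-a}&\ge\int_{B_r}|\nabla z|^2|y|^{-a}-CAM\int_{B_r}|X|^{\beta+\sigma-2}|y|^{-a}\\
&\ge\frac\sigma r\int_{S_r}z^2|y|^{-a}-CAMr^{n+\beta-\sigma}.
\end{align*}
The function $H(r)=r^{-n-1}\int_{S_r}z^2|y|^{-a}$ is absolutely continuous, and since $1+a=2\sigma$,
\[
H'(r)=\frac2{r^{n+1}}\int_{S_r}\Big(zz_\nu-\frac\sigma rz^2\Big)|y|^{-a}\ge-CAMr^{\beta-\sigma-1}.
\]
The right side is integrable at $0$ because $\beta>\sigma$. As $H(1)\le C$, we conclude that $H\le CAM$ on $(0,1)$.

\emph{Step 3: absorption.} By monotonicity in $y$ and Harnack's inequality at heights comparable to $r$,
\[
\sup_{S_r}w\le\sup_{|x|\le r}w(x,r)\le C\inf_{S_r\cap\{y\ge r/2\}}w\le C\big(Ar^\beta+r^\sigma\sqrt{H(r)}\big).
\]
Dividing by $r^\sigma$ and taking the supremum over $r\in(0,1)$, we find
\[
M\le1+C\big(A+\sqrt{AM}\big)\le CM^{(1+\theta)/2}.
\]
Since $M$ is finite and $\theta<1$, it follows that $M\le C$.
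\end{proof}

\begin{thm}\label{thm:optimal}
Let $u$ be a solution of \eqref{eq:local} in $B_1$ with $\varphi\in C^{1,1}$, and let $N=\sup_{B_1}|v|+\norm{D^2\varphi}_{L^\infty(B_1^*)}$. Then
\begin{align}
|v(X)|&\le CN|X-x_0|^{1+s}&&\text{for }x_0\in\Gamma\cap B^*_{1/2},\ X\in B_1,\label{eq:growth}\\
\norm{v(\cdot,y)}_{C^{1,s}(B^*_{1/2})}&\le CN&&\text{for }|y|<1/2.\label{eq:c1s}
\end{align}
Moreover $v$ and $\nabla_xv$ are H\"older continuous in $Q_{1/2}$, with an exponent depending only on $s$ and norms at most $CN$.
\end{thm}

\begin{proof}
Away from $\{y=0\}$ we have interior estimates. By scaling and covering, it is then enough to prove the estimates in $Q_{1/2}$ for the normalized solution in $Q_{12}$ considered above.

Let $x_0\in\Gamma\cap B_1^*$ and $r\le1/2$. By \eqref{eq:integral} and Proposition \ref{prop:flux},
\begin{equation}\label{eq:vertical}
|v(x,y)-v(x,0)|\le Cr^{1+s}\qquad\text{in }Q_{2r}(x_0).
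\end{equation}
We may assume $|u-v|\le Cr^2$ there. Since $v(\cdot,0)\ge0$ and $v(x_0,0)=0$, the function $u+Cr^{1+s}$ is nonnegative in $Q_{2r}(x_0)$ and is at most $C'r^{1+s}$ at $(x_0,r)$. Harnack's inequality gives $|v|\le Cr^{1+s}$ on $B_r^*(x_0)\times\{r\}$, and \eqref{eq:vertical} extends this to $Q_r(x_0)$. As $|v|\le1$, this proves \eqref{eq:growth} for all $x_0\in\Gamma\cap B_1^*$. In particular $\nabla_xv$ exists and vanishes at these points.

Now let $X=(x,y)\in Q_{1/2}\setminus\Gamma$ and $d=d(X)=\min\{\dist(X,\Gamma),1/2\}$. Then $|v|\le Cd^{1+s}$ in $B_d(X)$. It follows that
\[
|D_x^2v|\le Cd^{s-1}\qquad\text{on }B^*_{d/8}(x)\times\{y\},
\]
by Lemma \ref{lem:semiconvex}(b) in $Q_{d/2}(x)\subset B_d(X)$ if $|y|<d/8$, and by interior estimates otherwise. Interpolation gives $|\nabla_xv(X)|\le Cd^s$. Let $X'=(x',y)\in Q_{1/2}$. If $|x-x'|<d/8$ we use the bound on $D_x^2v$. Otherwise $d(X),d(X')\le9|x-x'|$, and we use the gradient bound at both points. In either case $|\nabla_xv(X)-\nabla_xv(X')|\le C|x-x'|^s$, which proves \eqref{eq:c1s}.

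Finally, \eqref{eq:w} gives $|v_y|\le C|y|^{2s-1}$, so $v$ is H\"older continuous in $y$. By interpolation with \eqref{eq:c1s}, so is $\nabla_xv$.
\end{proof}

\begin{cor}\label{cor:global}
If $\varphi\in C^{1,1}(\R^n)$ and $u$ solves \eqref{eq:global}, then
\[
\norm u_{C^{1,s}(\R^n)}\le C\big(\norm u_{L^\infty(\R^n)}+\norm\varphi_{C^{1,1}(\R^n)}\big).
\]
\end{cor}

\begin{proof}
Extend $u$ by convolution with the kernel $c|y|^{2s}|X|^{-n-2s}$ of unit mass. For smooth data $f$ with bounded derivatives, this extension is annihilated by $\LL_a$ for $y\ne0$, and its flux $-y^a\partial_y$ at $y=0^+$ is a positive multiple of $(-\Delta)^sf$ \cite{CS}. By mollification and stability, the extension of $u$ solves \eqref{eq:local} in $\R^{n+1}$. It is bounded by $\norm u_{L^\infty}$, and Theorem \ref{thm:optimal} applies around each point of $\R^n$.
\end{proof}

\begin{remark}\label{rem:rhs}
The upper bound for $v$ in \eqref{eq:growth} holds at every contact point $x_0\in B^*_{1/2}$, by \eqref{eq:c1s} and Lemma \ref{lem:semiconvex}(a). Also, \cite{CSS} states its local results with zero obstacle and a Lipschitz right hand side: $\LL_av\le g(x)$, with equality outside $\Lambda$. This is a case of \eqref{eq:local}. Extend $g$ to a compactly supported Lipschitz function and let $\varphi$ be its Newtonian potential, so that $\Delta\varphi=-g$ and $\norm{D^2\varphi}_{L^\infty}\le C\norm g_{C^{0,1}}$. Then take $u=v+\varphi$.
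\end{remark}

\section{Free boundary regularity}

In this section $u$ is a solution in $B_1$, $\varphi\in C^{1,1}$, and $\Delta\varphi$ is Lipschitz. For $e\in\R^n$, the derivative $\partial_ev$ is continuous by Theorem \ref{thm:optimal}, and it vanishes on $\Lambda$ because $v(\cdot,0)\ge0$. Stability, applied to the difference quotients of $u$, gives
\begin{equation}\label{eq:derivative}
\LL_a\partial_ev=-\partial_e\Delta\varphi\qquad\text{outside }\Lambda .
\end{equation}
We call $0\in\Gamma$ a \emph{regular point} if
\begin{equation}\label{eq:regular}
\limsup_{r\to0}\,r^{-\kappa}\sup_{Q_r}|v|=\infty\qquad\text{for some }\kappa<2 .
\end{equation}
By \eqref{eq:growth}, such a $\kappa$ is larger than $1+s$.

\subsection{A monotone direction for global solutions}

\begin{lemma}\label{lem:direction}
Let $V\not\equiv0$ be a solution with zero obstacle in every ball $B_R$. Suppose that $V$ is convex in $x$, that $V_y\le0$ for $y>0$, and that $|V|\le C_0(|X|^{1+s}+|X|^\kappa)$ with $1+s<\kappa<2$. Then there is a unit vector $e\in\R^n$ such that $\partial_eV>0$ in $\{y\ne0\}$.
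\end{lemma}

\begin{proof}
Constants in this proof may depend on $V$. After rotating and discarding the $x$ variables on which $V$ does not depend, we may assume that $\partial_eV\not\equiv0$ for all $e\ne0$. At least one variable remains. Otherwise the equation would give $V=c|y|^{2s}$, and the bound at the origin would force $c=0$.

The contact set $\Lambda$ of $V$ is closed and convex, and it contains $0$. We claim that it is unbounded. Suppose not, and let $W=-y^aV_y$ for $y>0$. For a large $R_0$,
\[
0\le W\le Cy^{1+a}|X|^{\kappa-2}\qquad\text{when }|X|\ge R_0 .
\]
This follows from Lemma \ref{lem:semiconvex}(c) in $Q_{|x|/2}(x)$ if $y<|x|/8$, and from interior estimates otherwise. The maximum principle for $\LL_{-a}$ in $\{y>0,\ R_0<|X|<R\}$ gives
\[
W\le Cy^{1+a}\big(|X|^{-n-1-a}+R^{\kappa-2}\big),
\]
with $C$ independent of $R$. Letting $R\to\infty$, we see that $W(x,y)\to0$ as $y\to\infty$. But $W\ge0$ and $W_y=y^a\Delta_xV\ge0$, so $W\equiv0$. Then $V$ is a nonnegative harmonic function of $x$ vanishing at $0$. Hence $V\equiv0$, a contradiction.

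So $\Lambda$ contains a ray $\{-te:t\ge0\}$. For each $y$, the convex function $V(\cdot,y)$ is bounded above on this ray, since $V(-te,y)\le V(-te,0)=0$. It is therefore nonincreasing in the direction $-e$ on every line. Thus $\partial_eV\ge0$, and Harnack's inequality makes this strict for $y\neq0$.
\end{proof}

\subsection{The free boundary is Lipschitz}

\begin{prop}\label{prop:cone}
Let $0$ be a regular point. After a rotation in $x$, there is $\tau\in(0,1)$ with the following property. For every $\eps>0$, some rescaling $\bar v(X)=\lambda v(\rho X)$, with $\lambda,\rho>0$, satisfies in $Q_{1/2}$
\begin{align}
\partial_e\bar v&\ge|y|^{2s}&&\text{for }|e-e_n|\le\tau,\label{eq:cone}\\
|\LL_a\partial_e\bar v|&\le\eps|e|&&\text{outside its contact set, for all }e\in\R^n.\label{eq:small}
\end{align}
In particular, $\Lambda=\{x_n\le f(x_1,\dots,x_{n-1})\}$ near the origin, with $f$ Lipschitz.
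\end{prop}

\begin{proof}
Constants in this proof may depend on $u$ and $\varphi$. Let $m(r)=\sup_{Q_r}|v|$, and let $r_j$ maximize $r^{-\kappa}m(r)$ over $[1/j,1/2]$. By \eqref{eq:regular} the maxima tend to infinity, so $r_j\to0$ and $\eps_j=r_j^2/m(r_j)\to0$. The functions $v_j(X)=v(r_jX)/m(r_j)$ satisfy
\[
\sup_{Q_1}|v_j|=1,\qquad\sup_{Q_R}|v_j|\le R^\kappa\quad\text{for }1\le R\le\frac1{2r_j}.
\]
The rescaled obstacles have Hessians bounded by $C\eps_j$, so they tend to zero once we subtract their tangent planes at $0$. By Theorem \ref{thm:optimal}, along a subsequence $v_j\to V$ and $\nabla_xv_j\to\nabla_xV$ locally uniformly, where $V\not\equiv0$ and $|V|\le C(|X|^{1+s}+|X|^\kappa)$. By stability, $V$ is a solution with zero obstacle. Lemma \ref{lem:semiconvex}(a), applied to $u$, gives $D_x^2v_j\ge-C\eps_j$ and $\partial_yv_j\le C\eps_jy$ for $y>0$. Thus Lemma \ref{lem:direction} applies, and after a rotation $\partial_nV>0$ in $\{y\ne0\}$.

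We can now choose $c_0>0$, and then $\tau\in(0,1)$, so that for $|e-e_n|\le\tau$
\[
\partial_eV\ge2c_0\ \text{ in }Q_1\cap\{|y|\ge\delta\},\qquad\partial_eV\ge-c_0/16\ \text{ in }Q_1 .
\]
Let $\bar v=v_j/c_0$ with $j$ large. By \eqref{eq:derivative}, $|\LL_a\partial_e\bar v|\le Cr_j\eps_j|e|$ outside the contact set, which gives \eqref{eq:small}. Lemma \ref{lem:lower}, applied to $\partial_e\bar v$, gives \eqref{eq:cone}. So $\bar v(\cdot,0)\ge0$ is nondecreasing along an open cone of directions around $e_n$. As $0\in\Gamma$, its zero set is a Lipschitz subgraph near $0$.
\end{proof}

\subsection{From Lipschitz to $C^{1,\alpha}$}

The next lemma is one step of the boundary Harnack principle. Its proof follows the scheme of De Silva and Savin \cite{DS}; see \cite{CSS,RT} for versions with a right hand side.

\begin{lemma}\label{lem:harnack}
There are $\eps_0,\eta\in(0,1/2)$, depending only on $n$ and $s$, with the following property. Let $p,q\ge0$ be continuous in $Q_r$, even in $y$, and zero on a relatively closed set $\Lambda\subset\{y=0\}$. Let $Y=(0,r/2)$, and suppose that $p(Y)>0$, $p(Y)\ge q(Y)$ and
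\[
|\LL_ap|,\ |\LL_aq|\le\eps_0r^{-2}p(Y)\qquad\text{in }Q_r\setminus\Lambda .
\]
Then $p\ge\eta(p+q)$ in $Q_{r/8}$.
\end{lemma}

\begin{proof}
We may assume $r=p(Y)=1$. A point of $Q_{1/2}$ at height $y>0$ is joined to $Y$ by a Harnack chain of at most $C|\log y|$ balls. Hence $p+q\le C|y|^{-k}$ in $Q_{1/2}$, with $k=k(n,s)$. The function $p+q+y^2/(1+a)$ is a subsolution outside $\Lambda$ and vanishes on $\Lambda$, so Lemma \ref{lem:upper} gives $p+q\le C_1$ in $Q_{1/4}$. If $\eps_0$ is small, Harnack's inequality also gives $p\ge c_1$ in $Q_{1/4}\cap\{|y|\ge\delta/4\}$. Let $\eta=c_1/(16C_1)$. For $\eps_0$ small, the function $\frac2{c_1}\big(p-\eta(p+q)\big)(X/4)$ satisfies the hypotheses of Lemma \ref{lem:lower}. It is therefore nonnegative in $Q_{1/2}$.
\end{proof}

\begin{thm}\label{thm:fb}
Let $u$ be a solution of \eqref{eq:local} in $B_1$, with $\varphi\in C^{1,1}$ and $\Delta\varphi$ Lipschitz. If $0\in\Gamma$ is a regular point, then $\Gamma$ is an $(n-1)$-dimensional $C^{1,\alpha}$ graph near $0$, with $\alpha=\alpha(n,s)>0$.
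\end{thm}

\begin{proof}
We replace $v$ by the rescaling of Proposition \ref{prop:cone} with $\eps=\eps_0/8$. If $n=1$, that proposition says that $0$ is isolated in $\Gamma$, and we are done. Otherwise fix $i<n$ and $x_0\in\Gamma\cap B^*_{1/4}$, and set
\[
r_k=8^{-k}/4,\qquad\gamma=\max\{1-\eta,\ 8^{2s-2}\}<1 .
\]
We construct nested intervals $[l_k,m_k]$ of length $2\gamma^k/\tau$ such that
\begin{equation}\label{eq:trap}
l_k\,\partial_nv\le\partial_iv\le m_k\,\partial_nv\qquad\text{in }Q_{r_k}(x_0).
\end{equation}
By \eqref{eq:cone} we can start from $[-1/\tau,1/\tau]$. Given $[l_k,m_k]$, let
\[
p=\partial_iv-l_k\partial_nv,\qquad q=m_k\partial_nv-\partial_iv,\qquad Y=(x_0,r_k/2).
\]
Then $p+q=(m_k-l_k)\partial_nv$. By \eqref{eq:cone} and the choice of $\gamma$,
\[
r_k^{-2}\max\{p(Y),q(Y)\}\ge\frac{\gamma^k}\tau\,r_k^{-2}\Big(\frac{r_k}2\Big)^{2s}\ge\frac1{4\tau}.
\]
By \eqref{eq:small}, $|\LL_ap|,|\LL_aq|\le2\eps/\tau=\eps_0/(4\tau)$ outside $\Lambda$. So Lemma \ref{lem:harnack} shows that one of $p$ and $q$ is at least $(1-\gamma)(m_k-l_k)\partial_nv$ in $Q_{r_{k+1}}(x_0)$. Moving the corresponding endpoint inward by $(1-\gamma)(m_k-l_k)$ gives the next interval.

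By \eqref{eq:trap}, $v(\cdot,0)$ is nondecreasing in $B^*_{r_k}(x_0)$ along $e_i-l_ke_n$ and along $m_ke_n-e_i$. For the Lipschitz function $f$ of Proposition \ref{prop:cone}, this means that $-\partial_if(x')\in[l_k,m_k]$ for almost every $x'$ with $(x',f(x'))\in B^*_{r_k}(x_0)$. Hence the oscillation of $\nabla f$ on small balls of radius $r$ near the origin is at most $C(n,s,\tau)\,r^\alpha$, where $8^{-\alpha}=\gamma$. Thus $f\in C^{1,\alpha}$.
\end{proof}

It remains to compare \eqref{eq:regular} with the hypothesis in \cite[Theorem 7.7]{CSS}. That hypothesis is stated in terms of
\[
F(r)=\int_{S_r}\Big(v+\frac{\Delta\varphi(0)}{2(1+a)}y^2\Big)^2|y|^a,\qquad
\Phi(r)=(r+C_0r^2)\frac d{dr}\log\max\{F(r),r^{n+a+4}\},
\]
where $C_0$ is a constant.

\begin{cor}\label{cor:frequency}
Let $u$ and $\varphi$ be as in Theorem \ref{thm:fb}; in particular, any $\varphi\in C^{2,1}$ is allowed. If $0\in\Gamma$ and $\Phi(0^+)<n+a+4$, then $\Gamma$ is a $C^{1,\alpha}$ graph near $0$.
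\end{cor}

\begin{proof}
Let $G(r)=\max\{F(r),r^{n+a+4}\}$. By hypothesis there is $\kappa_0\in(0,2)$ such that $rG'/G\le n+a+2\kappa_0$ for almost every small $r$. Integrating, we get $G(r)\ge cr^{n+a+2\kappa_0}$ for small $r$, with $c>0$ depending on $u$. Hence $G=F$ for small $r$. The term in $y^2$ is of lower order than $r^{\kappa_0}$, so $\sup_{S_r}|v|\ge c'r^{\kappa_0}$ for small $r$. Thus \eqref{eq:regular} holds for every $\kappa\in(\kappa_0,2)$, and Theorem \ref{thm:fb} applies.
\end{proof}

\end{document}
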